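\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Chaos of a Markov operator and the optimal fourth moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the total variation distance between a normalized chaos eigenfunction of a Markov diffusion operator and the Gaussian distribution is at most a numerical constant times the sum of its absolute third and fourth cumulants. The constant depends neither on the operator nor on the order of the chaos, and only four moments are assumed. A version for arbitrary symmetric Markov operators gives the same rate on Poisson chaos for smooth test functions. On Wiener chaos, the reverse inequality holds with a constant which has to decay exponentially with the order. The optimal rate of gamma approximation is obtained on Wiener chaos of every order.
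\end{abstract}

\section{Introduction}

By the theorem of Nualart and Peccati \cite{NuP}, normalized elements of a fixed Wiener chaos are asymptotically Gaussian exactly when their fourth moments tend to $3$. For a centered function $F$ of variance one on a probability space $(E,\mathcal F,\mu)$, write $\mu_F$ for its law and
\[
\kappa_3=\int_E F^3d\mu,\qquad \kappa_4=\int_E F^4d\mu-3 ,
\]
and let $\gamma$ be the standard Gaussian measure on $\rr$. Nourdin and Peccati \cite{NP09} quantified the theorem as
\begin{equation}\label{sqrt}
d_{\rm TV}(\mu_F,\gamma)\le C\sqrt{\kappa_4}.
\end{equation}
Ledoux \cite{L} found the spectral mechanism behind (\ref{sqrt}) and extended it to chaos eigenfunctions of a Markov diffusion operator. Azmoodeh, Campese and Poly \cite{ACP} then enlarged his notion of chaos and removed his condition on the eigenvalues. In all these statements $C$ is a numerical constant.

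The square root in (\ref{sqrt}) is in general not the right order. On the $k$th Wiener chaos, the exact rate is $|\kappa_3|+\kappa_4$. This was proved by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} for smooth test functions, and by Nourdin and Peccati \cite{NP15} in total variation. More recently, Mansanarez, Poly and Swan \cite{MPS} obtained Edgeworth expansions of all orders, together with an extension to diffusion operators. Sums of chaoses are treated in \cite{Ma}, and densities and random vectors in \cite{ENP,CCL}. The constants of these sharper results depend on the order of the chaos, and sometimes on the sequence under consideration. For Poisson and Rademacher chaos, the general fourth moment bounds known to us \cite{DP1,DVZ,Z,DK} all carry the square root. For gamma limits, Azmoodeh, Eichelsbacher and Knichel \cite{AEK} removed it on the second Wiener chaos and left higher orders open.

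The aim of this work is to obtain the optimal rate with a numerical constant, in the generality of (\ref{sqrt}) and beyond diffusions. The data are a semigroup $(P_t)_{t\ge0}$ of Markov kernels on $E$, symmetric and strongly continuous in $\LL^2(\mu)$, with generator $\LL$ and carr\'e du champ $\Gamma(f)=\frac12\LL(f^2)-f\LL f$; see \cite{BGL}. An eigenfunction $F$, with $-\LL F=\lambda F$ and $\lambda>0$, is called a \emph{chaos} if $F\in\LL^4(\mu)$ and
\begin{equation}\label{chaos}
F^2\ \text{belongs to the spectral subspace of $-\LL$ for the interval $[0,2\lambda]$.}
\end{equation}
This is the condition used in \cite{ACP}, where it is shown to cover the chaos of \cite{L}. It holds for Wiener, Laguerre and Walsh chaos, and for Poisson chaos in $\LL^4(\mu)$. We do not assume discrete spectrum, ergodicity or hypercontractivity. The failure of the diffusion property is measured by
\begin{equation}\label{Lambda}
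\Lambda=\frac{12}{\lambda}\int_E F^2\Gamma(F)\,d\mu-4\int_E F^4d\mu ,
\end{equation}
which is the mean fourth power of the jumps of $F$. For a diffusion operator, $\Lambda=0$ by integration by parts (\cite{L}, identity (9)), and this is the only consequence of the diffusion property that we use.

Our main result, Theorem \ref{main}, implies that every normalized chaos with $\Lambda=0$ satisfies
\begin{equation}\label{goal}
d_{\rm TV}(\mu_F,\gamma)\le C\big(|\kappa_3|+\kappa_4\big)
\end{equation}
with a numerical constant $C$. The uniformity in the order is new already on Wiener space. For an arbitrary symmetric Markov operator, it gives
\begin{equation}\label{goal2}
\Big|\int_E h(F)\,d\mu-\int_\rr h\,d\gamma\Big|\le C\|h''\|_\infty\big(|\kappa_3|+|\kappa_4|+\Lambda\big),
\end{equation}
and on Poisson chaos the term $\Lambda$ can be dropped. It is natural to ask whether (\ref{goal}) can be reversed with a numerical constant too. It cannot: on the $k$th Wiener chaos, the best constant in the reverse inequality lies between two decaying exponentials of $k$.

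Normalize $\lambda=1$. Stein's method reduces the problem to the scalar product of a function of $F$ with $W=\Gamma(F)-1$, and the Cauchy--Schwarz inequality then gives (\ref{sqrt}). To do better, we use that $W$ has spectrum in $[0,2]$, while Hermite polynomials in $F$ of degree at least $3$ are approximate eigenfunctions with eigenvalue at least $3$. The idea of playing the spectrum of $W$ against the Hermite rank of the test function is that of \cite{MPS}. We implement it by running the semigroup backward on $W$. The resulting time integral is critical, because the spectrum of $W$ may accumulate at $2$ and nothing beyond $\LL^2$ is known about $W$. The main new step is to estimate this integral by cutting it along the level sets of a square function.

Section \ref{s2} presents Stein's method and a reduction to bounded generators. Section \ref{s3} introduces the backward flow and its square function. The results are stated in Section \ref{s4}, illustrated in Section \ref{s5} and proved in Section \ref{s6}. The last section deals with gamma distributions.

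Throughout, $\ip{\cdot}{\cdot}$ and $\|\cdot\|_2$ refer to $\LL^2(\mu)$, $\|\cdot\|$ is the supremum norm, and $\nu(h)=\int h\,d\nu$. The letter $C$ and the symbol $O(\cdot)$ involve numerical constants, except in the gamma case, where they may depend on the parameter $p$. We make no attempt to optimize them.

\section{Stein's method and bounded generators}\label{s2}

Let $F$ be a chaos. Dividing $\LL$ by $\lambda$, we assume from now on that $A=-\LL$ satisfies $AF=F$. Let $\HH$ be the spectral subspace of $A$ for $[0,2]$, which contains $1$, $F$ and $F^2$. Set $B=2-A$, so that $0\le B\le2$ on $\HH$, and $\Gamma=\Gamma(F)=\frac12BF^2$.

The two targets can be prepared together. Let $p=\int_EF^2d\mu$. The \emph{Gaussian case} is $p=1$, $\beta=0$, and the \emph{gamma case} is $p>0$, $\beta=1$. Set
\[
N\varphi=x\varphi'-(p+\beta x)\varphi'',\qquad U=F^2-2\beta F-p,\qquad W=\Gamma-p-\beta F=\tfrac12BU,
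\]
and $\delta=\ip UW$, $m=\int_EF^3d\mu-2\beta p$. By the spectral theorem, as in \cite{ACP},
\begin{equation}\label{basic}
\|W\|_2^2\le\delta,\qquad \ip1{A^jW}=0,\qquad \ip F{A^jW}=\frac m2,\qquad 0\le\ip U{A^jW}\le2^j\delta
\end{equation}
for $j\ge0$. In the Gaussian case, $m=\kappa_3$ and
\begin{equation}\label{delta}
\delta=\int_EF^2\Gamma\,d\mu-1=\frac{\kappa_4}3+\frac\Lambda{12}.
\end{equation}
The first inequality in (\ref{basic}) is then the conclusion of Corollary 7 of \cite{L}.

Say that $A$ is \emph{of jump type} if $Af(\omega)=\int_E(f(\omega)-f(\omega'))K(\omega,d\omega')$, where $K$ is a constant multiple of a $\mu$-symmetric Markov kernel. In that case, let $J$ be the finite symmetric measure $\mu(d\omega)K(\omega,d\omega')$. On $E\times E$, write $f$ for $f(\omega)$, $f^*$ for $f(\omega')$, and $Df=f-f^*$. Expanding the products and using $AF=F$,
\begin{equation}\label{jump}
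\ip{Af}g=\frac12\int Df\,Dg\,dJ,\qquad \Gamma=\frac12\int(DF)^2K(\cdot,d\omega'),\qquad \Lambda=\int(DF)^4dJ .
\end{equation}
We set $\ell=\int(DF)^4K(\cdot,d\omega')$, so that $\mu(\ell)=\Lambda$.

The first lemma reduces matters to this situation. It is a spectral form of the exchangeable pairs used in \cite{NZ,DVZ}.

\begin{Lemma}\label{approx}
For $\varepsilon>0$, the operator $A_\varepsilon=(1-P_\varepsilon)/(1-e^{-\varepsilon})$ is of jump type, and $F$ is a chaos for it with eigenvalue $1$. As $\varepsilon\to0$, $A_\varepsilon\to A$ in operator norm on $\HH$. Hence the objects $\Gamma$, $A^jW$, $\delta$, $\Lambda$ built from $A_\varepsilon$ converge, in $\LL^2(\mu)$ or in $\rr$, to those built from $A$. In particular $\Gamma\ge0$ and $\Lambda\ge0$.
\end{Lemma}

\begin{proof}
We have $A_\varepsilon=a_\varepsilon(A)$ with $a_\varepsilon(s)=(1-e^{-\varepsilon s})/(1-e^{-\varepsilon})$. This function is increasing, $a_\varepsilon(1)=1$, $a_\varepsilon(2)=1+e^{-\varepsilon}\le2$, and $a_\varepsilon(s)\to s$ uniformly on bounded sets.
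\end{proof}

Let $\CC$ be the class of $C^2$ functions $\varphi$ with $\varphi''$ bounded and Lipschitz, the Lipschitz constant being denoted by $\|\varphi'''\|$. For $\varphi\in\CC$ and $V\in\HH$, put
\[
[\varphi,V]=\ip{(N\varphi)(F)}V-\ip{\varphi(F)}{AV}.
\]
If $A$ is of jump type, $[\varphi,V]=\ip{\DD\varphi}V$ with $\DD\varphi=(N\varphi)(F)-A(\varphi(F))$.

\begin{Lemma}\label{chain}
Let $\varphi\in\CC$.

{\rm(a)} If $A$ is of jump type, then $\DD\varphi=\varphi''(F)W+r$ with $|r|\le\min\big(2\|\varphi''\|\Gamma,\ \|\varphi'''\|\sqrt{\Gamma\ell}\,\big)$.

{\rm(b)} If $A$ is arbitrary and $\Lambda=0$, then $[\varphi,V]=\ip{\varphi''(F)W}V$ for every $V\in\HH$.
\end{Lemma}

\begin{proof}
By Taylor's formula, $A(\varphi(F))=F\varphi'(F)-\varphi''(F)\Gamma-r$, where $|r|$ is at most the $K$-integral of $\min(\|\varphi''\|(DF)^2,\frac16\|\varphi'''\||DF|^3)$. The Cauchy--Schwarz inequality gives (a). For (b), apply (a) to $A_\varepsilon$. For every $R>0$,
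\[
\|r_\varepsilon\|_2^2\le\|\varphi'''\|^2R\Lambda_\varepsilon+4\|\varphi''\|^2\int_{\{\Gamma_\varepsilon>R\}}\Gamma_\varepsilon^2\,d\mu .
\]
Since $\Lambda_\varepsilon\to0$ and $\Gamma_\varepsilon$ converges in $\LL^2(\mu)$, it follows that $\|r_\varepsilon\|_2\to0$.
\end{proof}

We turn to the Gaussian case. Let $Q_t=e^{-tN}$ be the Ornstein--Uhlenbeck semigroup on $\rr$, for which $(Q_tf)'=e^{-t}Q_tf'$. For $h$ smooth and bounded with bounded derivatives, $\varphi=\int_0^\infty Q_t(h-\gamma(h))dt$ solves $N\varphi=h-\gamma(h)$, and
\begin{equation}\label{factors}
\|\varphi^{(i)}\|\le C\|h^{(j)}\|,\qquad \max(j,1)\le i\le j+2 .
\end{equation}
For $j=0$ these are Stein's classical bounds (\cite{CGS}, Lemma 2.4). For $j\ge1$, the commutation gives $\|\varphi^{(j)}\|\le\|h^{(j)}\|/j$, and the case $j=0$ applies to the equation $N\varphi^{(j)}=h^{(j)}-j\varphi^{(j)}$; see also \cite{Da}. Set
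\[
n_j=\min_{j\le i\le2}\|h^{(i)}\|,\qquad j=0,1,2,
\]
and let $H_3=x^3-3x$. The next statement solves Stein's equation twice.

\begin{Proposition}\label{stein}
In the Gaussian case, let $A$ be of jump type and $h\in C_c^\infty(\rr)$. There is $v\in\CC$ with $\|v'\|+\|v''\|\le Cn_0$, $\|v'''\|\le Cn_1$ and $\gamma(v')=\frac13\gamma(hH_3)$, such that
\[
\big|\mu_F(h)-\gamma(h)-\ip{v(F)}{AW}\big|\le C\big(n_0\delta+n_1\sqrt{\delta\Lambda}+n_2\Lambda\big).
\]
\end{Proposition}

\begin{proof}
Let $\varphi$ be as above, let $g=\varphi''$, and solve $Nv=g-\gamma(g)$ in the same way. By (\ref{factors}), $\|g^{(j)}\|\le Cn_j$ for $j\le2$, and $v$ obeys the stated bounds. From $(N+1)v'=g'$ and $(N+3)g'=h'''$ we get $\gamma(v')=\frac13\gamma(h''')=\frac13\gamma(hH_3)$.

By the trapezoidal rule, $D\varphi'(F)$ differs from $\frac12(g(F)+g(F^*))DF$ by at most $\|g''\||DF|^3$. Hence, by (\ref{jump}),
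\[
\mu_F(h)-\gamma(h)=\ip{AF}{\varphi'(F)}-\mu_F(g)=\ip{g(F)}W+O(n_2\Lambda).
\]
Since $W$ is centered, $\ip{g(F)}W=\ip{v(F)}{AW}+\ip{\DD v}W$. By Lemma \ref{chain}(a), the last term is at most $\|v''\|\delta+\int_E|rW|\,d\mu$ in absolute value. On $\{W\le1\}$ we have $\Gamma\le2$, and this set contributes at most $\|v'''\|\sqrt{2\Lambda\delta}$ to the integral. On $\{W>1\}$ we have $\Gamma\le2W$, and this set contributes at most $4\|v''\|\delta$.
\end{proof}

\section{The backward flow}\label{s3}

For $V\in\HH$ and $t\ge0$, set $V_t=e^{-tB}V$. Up to the factor $e^{-2t}$, this is the semigroup run backward in time, and $\|V_t\|_2\le\|V\|_2$. Since $B$ is bounded on $\HH$, the exponential series converges almost everywhere, locally uniformly in $t$. Almost every path $t\mapsto V_t(\omega)$ is therefore smooth, with derivative $\dot V_t=-BV_t$.

\begin{Lemma}\label{flow}
In the Gaussian case, let $w\in\CC$, $u_t=e^{2t}Q_tw$, $c_1=\gamma(w')$ and $c=\gamma(w'')$. For every centered $V\in\HH$,
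\begin{equation}\label{transport}
\ip{w(F)}V=c_1\ip FV+\frac c2\ip UV+\int_0^\infty\big([u_t,V_t]-c\ip W{V_t}\big)dt .
\end{equation}
Moreover $\|u_t^{(i)}\|\le e^{(2-i)t}\|w^{(i)}\|$ for $i=1,2,3$, and
\begin{equation}\label{decay}
|u_t''(x)-c|\le Ce^{-t}(1+|x|)\min(\|w''\|,\|w'''\|).
\end{equation}
\end{Lemma}

\begin{proof}
We have $u_t^{(i)}=e^{(2-i)t}Q_tw^{(i)}$. Further, $|Q_tf(x)-\gamma(f)|\le(1+|x|)\|(Q_tf)'\|$, where $\|(Q_tf)'\|\le e^{-t}\|f'\|$ and, by Mehler's formula, $\|(Q_tf)'\|\le Ce^{-t}\|f\|$ for $t\ge1$. This gives (\ref{decay}), the bound by $\|w''\|$ being trivial for $t\le1$.

The function $z_t=u_t-e^{2t}\gamma(w)-c_1e^tx-\frac c2(x^2-1)$ solves $\partial_tz_t=(2-N)z_t$. Therefore
\[
\frac d{dt}\ip{z_t(F)}{V_t}=-[z_t,V_t]=-[u_t,V_t]+c\ip W{V_t},
\]
because $[1,V_t]=[x,V_t]=0$ and $[x^2-1,V_t]=\ip{BU}{V_t}=2\ip W{V_t}$. Now $\gamma(z_t)=\gamma(z_t')=0$, while $z_t''=u_t''-c$ is uniformly bounded and satisfies (\ref{decay}). Hence $z_t\to0$ pointwise, dominated by a multiple of $1+x^2$, and so $\|z_t(F)\|_2\to0$. Integrating in $t$ yields (\ref{transport}).
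\end{proof}

When $\Lambda=0$, the integrand in (\ref{transport}) is $\ip{(u_t''(F)-c)W}{V_t}$. For $V=A^jW$ it is quadratic in $W$, as desired. However, $u_t''(F)-c$ is not small where $|F|\ge e^t$, and $\|V_t\|_2$ need not be integrable in $t$. The following square function will handle this.

Assume that $A$ is of jump type, in either case, and fix $V=A^jW$ with $j\in\{1,2\}$. For a smooth path $f$ in $\rr$ or $\rr^2$, let
\[
|f|_*^2=\int_0^\infty\big(|f_t|^2+(1+t)^2|\dot f_t|^2\big)dt .
\]
Define $S=|(W_t,V_t)_{t\ge0}|_*$ on $E$, $\Sigma=|(DW_t,DV_t)_{t\ge0}|_*$ on $E\times E$, and $Y_t=\int_0^tW_s\,ds$.

\begin{Lemma}\label{square}
We have $\|S\|_2^2+\int\Sigma^2dJ\le C\delta$. Almost everywhere, $|DS|\le\Sigma$ and, for every $t\ge0$,
\[
|W_t|,\,|V_t|\le\frac S{\sqrt{1+t}},\qquad|Y_t|\le\sqrt t\,S,\qquad|DV_t|\le\frac\Sigma{\sqrt{1+t}},\qquad|DY_t|\le\sqrt t\,\Sigma .
\]
\end{Lemma}

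\begin{proof}
Let $\nu$ be the spectral measure of $B$ at $U$, so that $\delta=\frac12\int s\,d\nu(s)$. For $0<s\le2$,
\[
\int_0^\infty e^{-2st}\big(1+(1+t)^2s^2\big)dt=\frac3{4s}+\frac{1+s}2\le\frac4s .
\]
As $W=\frac12BU$, we get $\int_E|W_\cdot|_*^2d\mu\le\int s\,d\nu=2\delta$. The bound for $V$ is at most $16$ times larger. By (\ref{jump}), $\int(Df)^2dJ\le4\|f\|_2^2$ for $f\in\HH$, so $\int\Sigma^2dJ\le4\|S\|_2^2$.

The bound $|DS|\le\Sigma$ is the triangle inequality, and the bounds on $Y_t$ and $DY_t$ are the Cauchy--Schwarz inequality. Finally, a real path with $|f|_*<\infty$ satisfies $\frac d{dt}((1+t)f_t^2)\ge-(1+t)^2\dot f_t^2$ and $\liminf_{t\to\infty}(1+t)f_t^2=0$. Hence $(1+t)f_t^2\le|f|_*^2$.
\end{proof}

\section{Cumulant bounds for chaos}\label{s4}

In this section $\int_EF^2d\mu=1$. Besides the total variation and Kolmogorov distances, we use the distances $d_{\rm W}$ and $\zeta_2$, defined by the test functions with $\|h'\|\le1$ and $\|h''\|\le1$ respectively. Let $\gamma_F$ be the signed measure $(1+\frac{\kappa_3}6H_3)\gamma$.

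\begin{Theorem}\label{main}
Let $F$ be a normalized chaos of a symmetric Markov operator, and let $\delta=\frac13\kappa_4+\frac1{12}\Lambda$. For every $C^2$ function $h$ with bounded second derivative,
\begin{equation}\label{master}
|\mu_F(h)-\gamma_F(h)|\le C\big(n_0\,\delta+n_1\sqrt{\delta\Lambda}+n_2\,\Lambda\big),
\end{equation}
where $n_j=\min_{j\le i\le2}\|h^{(i)}\|$ and $C$ is a numerical constant.
\end{Theorem}

For a diffusion operator, only the first term remains, and no smoothness is needed.

\begin{Corollary}\label{diff}
If in addition $\Lambda=0$, then $d_{\rm TV}(\mu_F,\gamma_F)+d_{\rm W}(\mu_F,\gamma_F)\le C\kappa_4$. Consequently
\[
\Big|d_{\rm TV}(\mu_F,\gamma)-\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,|\kappa_3|\Big|\le C\kappa_4,\qquad d_{\rm W}(\mu_F,\gamma)\le C\big(|\kappa_3|+\kappa_4\big).
\]
\end{Corollary}

Since $|\kappa_3|\le2\sqrt\delta$ by (\ref{basic}), this contains (\ref{sqrt}) up to the value of the constant. Having the theorem for operators with jumps also allows us to relax the chaos condition itself.

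\begin{Corollary}\label{general}
For a normalized chaos of any symmetric Markov operator,
\[
\zeta_2(\mu_F,\gamma)\le C\big(|\kappa_3|+|\kappa_4|+\Lambda\big),\qquad d_{\rm W}(\mu_F,\gamma)\le C\big(|\kappa_3|+|\kappa_4|+\sqrt\Lambda\big).
\]
If $F$ is a normalized eigenfunction for which {\rm(\ref{chaos})} only holds with the interval $[0,(2+\eta)\lambda]$, $\eta>0$, then
\begin{equation}\label{eta}
\zeta_2(\mu_F,\gamma)\le C\big(|\kappa_3|+|\kappa_4|+\Lambda+\eta\big).
\end{equation}
\end{Corollary}

A lower bound requires some integrability, since a rare event may carry the fourth cumulant.

\begin{Theorem}\label{lower}
Let $F$ be a normalized chaos with $\Lambda=0$, and let $R\ge1$ satisfy $\|(1+|F|)W\|_2\le R\sqrt\delta$. Then
\[
\min\big(d_{\rm Kol}(\mu_F,\gamma),d_{\rm W}(\mu_F,\gamma)\big)\ge\frac1C\Big(\frac{|\kappa_3|}{R^3}+\frac{\kappa_4}{R^4}\Big).
\]
In particular, for every $k\ge1$ and every normalized $F$ in the $k$th Wiener chaos,
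\begin{equation}\label{two}
C^{-1}3^{-6k}\big(|\kappa_3|+\kappa_4\big)\le d_{\rm Kol}(\mu_F,\gamma)\le d_{\rm TV}(\mu_F,\gamma)\le C\big(|\kappa_3|+\kappa_4\big).
\end{equation}
\end{Theorem}

\section{Examples and sharpness}\label{s5}

\emph{Wiener chaos.} The constant on the left of (\ref{two}) has to decay exponentially. Let $Z_k$ be the Hermite polynomial of degree $k$ in one Gaussian variable, normalized in $\LL^2$. By the product formula and the Cauchy--Schwarz inequality,
\[
\int Z_k^4\,d\gamma=\sum_{j=0}^k\binom kj^2\binom{2j}j\ge\frac1{2k+1}\sum_{j=0}^k\binom kj^24^j\ge\frac{9^k}{(k+1)(2k+1)} .
\]
The choice $F=Z_k$ shows that the constant is $O(k^29^{-k})$, even for the total variation distance. The obstruction persists when $\kappa_4\le1$. For $k\ge2$, let $F$ be the normalized sum of $n=\lceil\kappa_4(Z_k)\rceil$ independent copies of $Z_k$. Then $\frac12\le\kappa_4\le1$, while the Berry--Esseen theorem and the hypercontractive bound $\|Z_k\|_3\le2^{k/2}$ give $d_{\rm Kol}(\mu_F,\gamma)\le Ck(8/9)^{k/2}$.

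\medskip
\emph{Poisson chaos.} Let $F\in\LL^4(\mu)$ be a normalized multiple Poisson integral of order $k$. By \cite{DP1} and \cite{DVZ} (Lemmas 2.1 and 2.2 of the latter), $F^2$ has no component of order above $2k$, and $\frac14\Lambda\le\frac{4k-3}{2k}\kappa_4$. Thus $F$ is a chaos with $\Lambda\le8\kappa_4$, and
\[
\zeta_2(\mu_F,\gamma)\le C\big(|\kappa_3|+\kappa_4\big)
\]
for every order and every intensity. Now let $F$ be the normalized difference of two independent Poisson variables of mean $n\ge1$. It lives on a lattice of span $s=(2n)^{-1/2}$, with $\kappa_3=0$, $\kappa_4=s^2$ and $\Lambda=2s^2$. Testing against $1-\cos(2\pi x/s)$ gives $\zeta_2\ge s^2/C$ and $d_{\rm W}\ge s/C$. So the first two bounds of Corollary \ref{general} are attained, and (\ref{goal2}) fails for Lipschitz test functions.

\medskip
\emph{The discrete cube.} Let $F=\sum_{|I|=k}a_I\prod_{i\in I}x_i$ be normalized on $\{-1,+1\}^n$, with influences ${\rm Inf}_i=\sum_{I\ni i}a_I^2$. By (\ref{jump}) and Bonami's inequality,
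\[
\Lambda=\frac8k\sum_{i}\int_E(\partial_iF)^4d\mu\le\frac{8\cdot9^{k-1}}k\sum_i{\rm Inf}_i^2\le8\cdot9^{k-1}\max_i{\rm Inf}_i .
\]
Hence $\zeta_2(\mu_F,\gamma)$ is bounded linearly by the two cumulants and the largest influence. An influence term is known to be necessary \cite{DK}.

\medskip
\emph{Spheres.} A spherical harmonic $F$ of degree $k\ge1$ on $\mathbb S^n$ has eigenvalue $k(k+n-1)$, and $F^2$ is a polynomial of degree $2k$. Thus (\ref{eta}) applies with $\Lambda=0$ and $\eta=2k/(k+n-1)$.

The term $\eta$ cannot be omitted from (\ref{eta}). On the product of the circle and the Gaussian plane, let $\LL$ be the sum of $\partial_\theta^2$ and half the Ornstein--Uhlenbeck operator. The normalized eigenfunction $F=(2\cos\theta+x_1x_2)/\sqrt3$ has $\kappa_3=\kappa_4=\Lambda=0$, but it is not Gaussian.

\section{Proofs of Theorems \ref{main} and \ref{lower}}\label{s6}

In the next two statements, $A$ is of jump type, we are in either the Gaussian or the gamma case, and $V$, $S$, $\Sigma$, $Y_t$ are as in Lemma \ref{square}. Set $\rho=\max(S,1)$ and $b(s)=\min(s,s^2)$, so that $b(S)=S^2/\rho$. The first statement provides a weighted estimate without any higher integrability.

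\begin{Lemma}\label{weight}
The integrals $I=\int_Eb(S)\Gamma\,d\mu$ and $X=\int_E|F|S^2\rho^{-1/2}d\mu$ satisfy $I+X\le C\delta$.
\end{Lemma}

\begin{proof}
First, $X\le\int_E|F|S^{3/2}d\mu<\infty$ by H\"older's inequality. Since $\Gamma\le p+|F|+S$,
\begin{equation}\label{IX}
I\le(p+1)\|S\|_2^2+X .
\end{equation}
Let $\theta(x,s)$ be $b(s)$ times the truncation of $x$ at the levels $\pm5\sqrt{\max(s,1)}$. Then $|\partial_x\theta|\le b(s)$ and $|\partial_s\theta|\le10\sqrt{b(s)}$, and $b$ is increasing. Therefore $\Theta=\theta(F,S)$, which belongs to $\LL^{4/3}(\mu)$, satisfies
\[
|D\Theta|\le b(S)|DF|+10\sqrt{b(S)}\,\Sigma\qquad\text{on }\{S\ge S^*\}.
\]
By $AF=F$, (\ref{jump}) and the symmetry of $J$,
\[
\int_EF\Theta\,d\mu\le\int_{\{S\ge S^*\}}|DF||D\Theta|\,dJ\le2I+10\Big(2I\int\Sigma^2dJ\Big)^{1/2}\le4I+25\int\Sigma^2dJ .
\]
On the other hand, $F\Theta\ge5|F|S^2\rho^{-1/2}-25S^2$. With Lemma \ref{square} and (\ref{IX}), we obtain $5X\le4X+C\delta$, and the lemma follows.
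\end{proof}

The next proposition is the heart of the proof.

\begin{Proposition}\label{core}
Let $(u_t)_{t\ge0}$ be a measurable family in $\CC$, and let $c$, $M$, $M'$ be numbers with $|c|\le M$ such that, for all $t$ and $x$,
\[
\|u_t'\|\le Me^t,\qquad\|u_t''\|\le M,\qquad|u_t''(x)-c|\le Me^{-t}(1+|x|),\qquad\|u_t'''\|\le M'e^{-t}.
\]
Then
\[
\int_0^\infty\big|[u_t,V_t]-c\ip W{V_t}\big|\,dt\le C\big(M\delta+M'\sqrt{\delta\Lambda}\big).
\]
\end{Proposition}

\begin{proof}
Let $\chi_t$ be the indicator function of $\{S>e^{2t}\}$, that is, of $\{t<\frac12\log\rho\}$. We split the expression under the absolute value as
\[
\ip{\DD u_t-cW}{(1-\chi_t)V_t}+\ip{\DD u_t}{\chi_tV_t}-c\ip W{\chi_tV_t}
\]
and bound the time integrals of the absolute values of the three terms.

\smallskip
\emph{First term.} By Lemma \ref{chain}(a) and $|W|\le S$,
\[
|\DD u_t-cW|\le e^{-t}\big(M(1+|F|)S+M'\sqrt{\Gamma\ell}\,\big).
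\]
Moreover $|V_t|\le S$ and $\int_0^\infty e^{-t}(1-\chi_t)dt=\rho^{-1/2}$. The contribution of this term is thus at most $M(\|S\|_2^2+X)+M'\sqrt{I\Lambda}$, and Lemmas \ref{square} and \ref{weight} apply.

\smallskip
\emph{Second term.} Here we return to the definition $\DD u_t=(Nu_t)(F)-A(u_t(F))$. We have $|Nu_t(x)|\le CMe^t(1+|x|)$ and
\[
\int_0^\infty e^t\chi_t\,dt=\sqrt\rho-1\le\sqrt{b(S)} .
\]
So $(Nu_t)(F)$ contributes at most $CM\int_E(1+|F|)S\sqrt{b(S)}\,d\mu\le CM(\|S\|_2^2+X)$.

Next, $D(\chi_tV_t)=\chi_tDV_t+V_t^*D\chi_t$, and $D\chi_t\ge0$ on $\{S\ge S^*\}$. By (\ref{jump}), the symmetry of $J$ and Lemma \ref{square},
\[
|\ip{A(u_t(F))}{\chi_tV_t}|\le M\int_{\{S\ge S^*\}}e^t|DF|\big(\chi_t\Sigma+S^*D\chi_t\big)dJ .
\]
On $\{S\ge S^*\}$,
\[
S^*\int_0^\infty e^tD\chi_t\,dt=S^*\big(\sqrt\rho-\sqrt{\rho^*}\big)\le\frac{S\,\Sigma}{\sqrt\rho}=\sqrt{b(S)}\,\Sigma .
\]
Hence $A(u_t(F))$ contributes at most
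\[
2M\int\sqrt{b(S)}\,|DF|\,\Sigma\,dJ\le2M\Big(2I\int\Sigma^2dJ\Big)^{1/2}\le CM\delta .
\]

\emph{Third term.} We use $W=W_t+BY_t$ and move $B$ onto $V_t$. Since $BV_t=-\dot V_t$,
\[
\ip W{\chi_tV_t}=\ip{W_t}{\chi_tV_t}-\ip{\chi_tY_t}{\dot V_t}-T_t,\qquad T_t=\ip{AY_t}{\chi_tV_t}-\ip{\chi_tY_t}{AV_t}.
\]
Pointwise on $E$, $\int_0^\infty|W_tV_t|\,dt\le S^2$ and, by Hardy's inequality,
\[
\int_0^\infty|Y_t\dot V_t|\,dt\le\Big(\int_0^\infty\frac{Y_t^2}{t^2}dt\Big)^{1/2}\Big(\int_0^\infty t^2\dot V_t^2dt\Big)^{1/2}\le2S^2 .
\]
It remains to bound the commutator $T_t$. By (\ref{jump}),
\[
T_t=\frac12\int D\chi_t\,\big(V_t^*DY_t-Y_t^*DV_t\big)dJ=\int_{\{S>S^*\}}D\chi_t\,\big(V_t^*DY_t-Y_t^*DV_t\big)dJ,
\]
because the integrand is symmetric in $(\omega,\omega')$ and vanishes when $S=S^*$. By Lemma \ref{square}, the bracket is at most $2S^*\Sigma$ in absolute value, uniformly in $t$: the growth of $Y_t$ is exactly compensated by the decay of $V_t$. On $\{S>S^*\}$,
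\[
\int_0^\infty D\chi_t\,dt=\frac12\log\frac\rho{\rho^*}\le\frac\Sigma{2\rho^*} .
\]
As $S^*\le\rho^*$, we conclude that $\int_0^\infty|T_t|\,dt\le\int\Sigma^2dJ\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{approx}, we may assume that $A$ is of jump type. We may also assume that $h\in C_c^\infty(\rr)$. Indeed, multiplying $h$ by a smooth cutoff at a scale tending to infinity, and then mollifying, increases each $\|h^{(i)}\|$, $i\le2$, at most by a numerical factor in the limit.

Take $v$ from Proposition \ref{stein} and apply Lemma \ref{flow} with $w=v$ and $V=AW$. The hypotheses of Proposition \ref{core} hold with $M=Cn_0$ and $M'=Cn_1$. Together with (\ref{basic}), this gives
\[
\ip{v(F)}{AW}=\frac{\kappa_3}6\,\gamma(hH_3)+O\big(n_0\delta+n_1\sqrt{\delta\Lambda}\big).
\]
Inequality (\ref{master}) now follows from Proposition \ref{stein}.
\end{proof}

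\begin{proof}[Proof of Corollaries \ref{diff} and \ref{general}]
If $\Lambda=0$, the right-hand side of (\ref{master}) is at most $C\kappa_4\min(\|h\|,\|h'\|)$, and smooth functions suffice to compute $d_{\rm TV}$ and $d_{\rm W}$. Moreover $|\gamma(hH_3)|\le Cn_0$ and
\[
d_{\rm TV}(\gamma_F,\gamma)=\frac{|\kappa_3|}{12}\gamma(|H_3|),\qquad\gamma(|H_3|)=\frac{2(1+4e^{-3/2})}{\sqrt{2\pi}} .
\]
This proves Corollary \ref{diff}.

The first bound of Corollary \ref{general} is immediate from (\ref{master}). For the second, we may assume $0<\Lambda\le1$, since $d_{\rm W}\le2$. Convolve a $1$-Lipschitz function with a Gaussian density of variance $\Lambda$. This changes it by at most $\sqrt\Lambda$ and gives $n_0,n_1\le1$ and $n_2\le\Lambda^{-1/2}$, so (\ref{master}) applies.

For (\ref{eta}), we may assume $\eta\le1$, since $\zeta_2\le1$. In the notation of Lemma \ref{approx}, the inequalities $1-e^{-\eta^2}\le\eta^2$ and $1-e^{-\eta}\ge\eta e^{-\eta}$ give
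\[
a_\eta(2+\eta)=1+e^{-\eta}+e^{-2\eta}\frac{1-e^{-\eta^2}}{1-e^{-\eta}}\le1+e^{-\eta}(1+\eta)\le2 .
\]
So $F$ is a chaos for $A_\eta$. Since $|a_\eta(s)-s|\le C\eta$ on $[0,3]$, the corresponding quantity (\ref{Lambda}) is at most $\Lambda+C\eta(3+\kappa_4)$. It remains to apply the first bound to $A_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $0<\xi\le1$ and $w(x)=e^{i\xi x}$, all identities being extended by linearity to complex functions. Apply Lemma \ref{flow} with $V=W$. By Lemma \ref{chain}(b) and (\ref{decay}), the integrand in (\ref{transport}) is $O(e^{-t}\xi^3R\delta)$. Hence
\[
\ip{e^{i\xi F}}W=\tfrac12e^{-\xi^2/2}\big(i\xi\kappa_3-\xi^2\delta\big)+O(\xi^3R\delta).
\]
Set $\psi(\xi)=e^{\xi^2/2}\int_Ee^{i\xi F}d\mu$. Lemma \ref{chain}(b) with $V=1$ reads $\psi'(\xi)=-\xi e^{\xi^2/2}\ip{e^{i\xi F}}W$. Therefore
\[
\psi(\xi)-1=-\frac{i\kappa_3}6\xi^3+\frac\delta8\xi^4+O(\xi^5R\delta).
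\]
For $\xi\le\xi_0=1/(CR)$, with $C$ large enough, the error is at most $\xi^4\delta/16$. With $\sigma$ the sign of $\kappa_3$, we then have
\[
2\operatorname{Re}(\psi(\xi)-1)-\sigma\operatorname{Im}\psi(\xi)\ge\frac{|\kappa_3|}6\xi^3+\frac\delta{16}\xi^4 .
\]
Fix a smooth probability density $q$ supported in $[\frac12,1]$, and let
\[
h(x)=\int\big(2\cos(s\xi_0x)-\sigma\sin(s\xi_0x)\big)q(s)\,ds .
\]
Then $\mu_F(h)-\gamma(h)\ge(|\kappa_3|\xi_0^3+\delta\xi_0^4)/C$. Since $h$ is a dilate of a fixed Schwartz function for each value of $\sigma$, both $\int|h'|\,dx$ and $\|h'\|$ are at most $C$. As $\delta=\kappa_4/3$, the first assertion follows.

On the $k$th Wiener chaos, $W$ has components of order at most $2k-2$. Hypercontractivity (\cite{J}, Theorem 5.10) gives $\|F\|_4\le3^{k/2}$ and $\|W\|_4\le3^{k-1}\|W\|_2$. Thus $R=3^{3k/2}$ is admissible, and (\ref{two}) follows with Corollary \ref{diff}.
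\end{proof}

\section{Convergence to gamma distributions}\label{s7}

Let $g_p$ be the gamma distribution with parameter $p>0$, and let $d_2$ be the distance defined by the $C^2$ test functions with $\|h'\|,\|h''\|\le1$. We are now in the gamma case of Section \ref{s2}, with $G=F+p$ and $W=\Gamma-G$. Constants may depend on $p$, and on nothing else.

\begin{Theorem}\label{gamma}
Let $F$ be a chaos with $\int_EF^2d\mu=p$ and $\Lambda=0$, and set
\[
\mathbf M=\Big|\int_EF^3d\mu-2p\Big|+\Big|\int_EF^4d\mu-3p^2-6p\Big| .
\]
Then $d_2(\mu_G,g_p)\le C\,\mathbf M$. If $R\ge1$ and $\|(1+|F|)W\|_2\le R\sqrt\delta$, then also $d_2(\mu_G,g_p)\ge\mathbf M/(CR^4)$. In particular, on the $k$th Wiener chaos,
\[
C^{-1}3^{-6k}\,\mathbf M\le d_2(\mu_G,g_p)\le C\,\mathbf M .
\]
\end{Theorem}

The case of the second Wiener chaos is the main result of \cite{AEK}. In general, Theorem 10 of \cite{L} and \cite{ACP} lead to bounds of order $\sqrt{\mathbf M}$. When $\Lambda=0$, we have $3\delta=\int_EF^4d\mu-3p^2-6p-6m$, so $\mathbf M$ is comparable to $|m|+\delta$.

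We use the variable $y=x+p$, so that $N=(y-p)\partial-y\partial^2$ and functions are evaluated at $G$. The Laguerre semigroup $Q_t^p=e^{-tN}$ has invariant measure $g_p$ and satisfies $(Q_t^pf)'=e^{-t}Q_t^{p+1}f'$. It acts only on $[0,\infty)$, whereas $G$ may be negative. The negative part $G_-$ is small, however:
\begin{equation}\label{neg}
\|G_-^2\|_2\le3\sqrt\delta .
\end{equation}
Indeed, if $A$ is of jump type, (\ref{jump}) and the inequality $|s^3-t^3|\le\frac32(s^2+t^2)|s-t|$ give
\[
\int_EG_-^4d\mu\le-\int_EFG_-^3d\mu\le3\int_EG_-^2\Gamma\,d\mu\le3\int_EG_-^2W\,d\mu .
\]
This implies (\ref{neg}), and the general case follows from Lemma \ref{approx}.

We extend functions from $[0,\infty)$ to $\rr$ by the reflection of Hestenes \cite{He},
\[
\EE f(y)=\sum_{j=1}^3\alpha_jf(-jy)\quad\text{for }y<0,\qquad(\alpha_1,\alpha_2,\alpha_3)=(6,-8,3).
\]
It reproduces quadratic polynomials and matches two derivatives at $0$.

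\begin{Lemma}\label{gflow}
Let $A$ be arbitrary, $w\in\CC$, $u_t=\EE(e^{2t}Q_t^pw)$, $c_1=g_{p+1}(w')$ and $c=g_{p+2}(w'')$. For every centered $V\in\HH$,
\[
\ip{u_0(G)}V=c_1\ip FV+\frac c2\ip UV+\int_0^\infty\big([u_t,V_t]-c\ip W{V_t}\big)dt+O\big(\|w'''\|\sqrt\delta\,\|V\|_2\big).
\]
Moreover $\|u_t^{(i)}\|\le Ce^{(2-i)t}\|w^{(i)}\|$ for $i=1,2,3$, and
\[
|u_t''(y)-c|\le Ce^{-t}(1+|y|)\|w'''\|,\qquad|w(y)-u_0(y)|\le Cy_-^2\min\big(\|w''\|,y_-\|w'''\|\big).
\]
\end{Lemma}

\begin{proof}
On $[0,\infty)$, the bounds on $u_t$ follow from the commutation relation as in Lemma \ref{flow}, and $\EE$ preserves them up to a constant. The last bound is Taylor's formula at $0$. On $[0,\infty)$, put
\[
z_t=e^{2t}\big(Q_t^pw-g_p(w)\big)-c_1e^t(y-p)-\tfrac c2\big((y-p)^2-2(y-p)-p\big).
\]
Then $\partial_tz_t=(2-N)z_t$, $g_p(z_t)=g_{p+1}(z_t')=0$ and $z_t''=u_t''-c$. As before, $\|\EE z_t(G)\|_2\to0$, and
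\[
\frac d{dt}\ip{\EE z_t(G)}{V_t}=-[u_t,V_t]+c\ip W{V_t}+\ip{(N\EE-\EE N)z_t(G)}{V_t}.
\]
The function $(N\EE-\EE N)z_t$ vanishes on $[0,\infty)$. For $y<0$, a direct computation gives
\[
(N\EE-\EE N)z_t(y)=\sum_{j=1}^3\alpha_j(j+1)f_t(-jy),\qquad f_t(y)=pz_t'(y)+yz_t''(y).
\]
Since $\sum\alpha_j(j+1)=\sum\alpha_jj(j+1)=0$, this sum annihilates affine functions. Also, $f_t$ differs from an affine function by $O(\|z_t'''\|y^2)$. The commutator is therefore $O(e^{-t}\|w'''\|y_-^2)$, and (\ref{neg}) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
We use the following result of D\"obler and Peccati (\cite{DP2}, Theorem 2.3, after an affine change of variable). If $h$ is Lipschitz on $\rr$, the equation $N\varphi=h-g_p(h)$ has a solution on the whole line with $\varphi'$ Lipschitz and $\|\varphi'\|+\|\varphi''\|\le C\|h'\|$. If $h'$ is also Lipschitz, then $\varphi\in\CC$ and $\|\varphi'''\|\le C(\|h'\|+\|h''\|)$.

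Let $\|h'\|,\|h''\|\le1$, and solve successively
\[
N\varphi=h-g_p(h),\qquad Nv=\varphi''-g_p(\varphi''),\qquad Nw=v-g_p(v).
\]
Then $\varphi,w\in\CC$, and $\|v''\|$, $\|w'\|$, $\|w''\|$, $\|w'''\|$ are at most $C$. By Lemma \ref{chain}(b) and (\ref{basic}),
\[
\mu_G(h)-g_p(h)=\ip{\varphi''(G)}W=\ip{v(G)}{AW}+O(\delta)=\ip{w(G)}{A^2W}+O(\delta).
\]
For the second equality, the lemma is applied to mollifications $v_n$ of $v$. These satisfy $Nv_n\to Nv$ pointwise with at most linear growth, because $v''$ is continuous away from $0$ and its coefficient in $N$ vanishes at $0$.

By (\ref{neg}) and the last bound of Lemma \ref{gflow}, replacing $w$ by $u_0$ costs $O(\delta)$. Apply Lemma \ref{gflow} and Proposition \ref{core} to $A_\varepsilon$ with $V=A_\varepsilon^2W_\varepsilon$, and let $\varepsilon\to0$. By (\ref{basic}), this gives $\ip{u_0(G)}{A^2W}=\frac12c_1m+O(\delta)$, which proves the upper bound.

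For the lower bound, take $w(y)=e^{i\xi y}$ with $0<\xi\le1$, and $V=W$, in Lemma \ref{gflow}. Since $G_-\le|F|$, (\ref{neg}) gives $\int_EG_-^3|W|\,d\mu\le3R\delta$. Arguing as for Theorem \ref{lower},
\[
\ip{e^{i\xi G}}W=\frac{i\xi m}{2(1-i\xi)^{p+1}}-\frac{\xi^2\delta}{2(1-i\xi)^{p+2}}+O(\xi^3R\delta).
\]
By Lemma \ref{chain}(b) with $V=1$, the function $\psi(\xi)=(1-i\xi)^p\int_Ee^{i\xi G}d\mu$ satisfies $\psi'(\xi)=-\xi(1-i\xi)^{p-1}\ip{e^{i\xi G}}W$. Let
\[
\Phi_j(\xi)=\int_0^\xi\Big(\frac s{1-is}\Big)^jds=\frac{\xi^{j+1}}{j+1}\big(1+O(\xi)\big).
\]
Then $\psi-1=-\frac i2m\Phi_2+\frac12\delta\Phi_3+O(\xi^5R\delta)$, so that for small $\xi$,
\[
\frac{\psi(\xi)-1}{\Phi_2(\xi)}=-\frac{im}2+\frac38\,\xi\delta+O(\xi^2R\delta).
\]
With $\xi=1/(CR)$ and $C$ large enough, we get $|\psi(\xi)-1|\ge(|m|+\delta)/(C'R^4)$. On the other hand, $|\psi(\xi)-1|\le Cd_2(\mu_G,g_p)$. Finally, on the $k$th Wiener chaos, $R=C3^{3k/2}$ is admissible by hypercontractivity.
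\end{proof}

\end{document}
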